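\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Ch}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Positivity of $\beta$--addition for balanced sums]
{Positivity of $\beta$--addition for balanced sums of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

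\begin{document}

\begin{abstract}
The addition of independent rotationally invariant random matrices extends to every $\beta>0$
through products of multivariate Bessel functions. It is an open problem whether the result is
always a probability measure. We prove that it is, for every $\beta>0$ and every matrix size $N$,
when no summand contributes more than a small fraction of any spectral gap, in the sense of sums of
squares. The fraction depends only on $N$ and $\beta$. In particular, the sum of $n$ copies of an
arbitrary spectrum is a probability measure once $n\ge n_0(N,\beta)$. We identify the support and
obtain a saddle point formula for the density, whose relative error is uniformly small up to the
boundary and across collisions of eigenvalues. The results hold for all finite reflection groups
and all positive multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

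We first describe the main result in the language of matrices. A \emph{spectrum} is a real vector
$a=(a_1\ge\dots\ge a_N)$. Let $\mathcal A$ be a uniformly random real symmetric ($\beta=1$),
complex Hermitian ($\beta=2$) or quaternion Hermitian ($\beta=4$) matrix with spectrum $a$, and set
$$
 B_a(z)=\E\exp\bigl(z_1\mathcal A_{11}+\dots+z_N\mathcal A_{NN}\bigr).
$$
This is the \emph{multivariate Bessel function}. If we add independent matrices of this kind with
spectra $a^1,\dots,a^n$, then the law $\mu$ of the spectrum of the sum is determined by
\begin{equation}
\label{eq_addition}
 B_{a^1}(z)\cdots B_{a^n}(z)=\int B_c(z)\,\mu(dc).
\end{equation}
Bessel functions are defined for all $\beta>0$, see Section \ref{Section_prelim}, and
\eqref{eq_addition} then serves as the definition of the \emph{$\beta$--sum} of $a^1,\dots,a^n$.
For general $\beta$ there are no matrices behind this definition, and a priori $\mu$ is only a
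compactly supported distribution. The positivity conjecture asserts that it is a probability
measure.

\begin{theorem}
\label{Theorem_intro}
For every $N\ge2$ and $\beta>0$ there is $\eps=\eps(N,\beta)>0$ with the following property.
Suppose that spectra $a^1,\dots,a^n$ satisfy
\begin{equation}
\label{eq_balanced_intro}
 \max_{1\le j\le n}\bigl(a^j_i-a^j_{i+1}\bigr)^2\le\eps\sum_{j=1}^n\bigl(a^j_i-a^j_{i+1}\bigr)^2,
 \qquad i=1,\dots,N-1.
\end{equation}
Then their $\beta$--sum is a probability measure. Its support is the set of all spectra majorized
by $a^1+\dots+a^n$.
\end{theorem}

Condition \eqref{eq_balanced_intro} is the negligibility assumption of the Lindeberg--Feller
theorem, imposed on each gap separately. Eigenvalues may coincide, and different gaps may have
unrelated orders of magnitude. The condition holds for any $n\ge1/\eps$ copies of one spectrum.

The article contains the following results.
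\begin{enumerate}
\item Theorem \ref{Theorem_intro} holds for every finite reflection group and all positive
multiplicities, and so for all four classical series. See Theorem \ref{Theorem_main}.

\item The same theorem gives the density of the $\beta$--sum by a saddle point formula. Its
\emph{relative} error tends to zero with $\eps$, uniformly over the summands and over the whole
interior of the support.

\item The $\beta$--sum of two arbitrary spectra has a positive convolution power of bounded order.
It also becomes positive after the addition of a Gaussian $\beta$--ensemble of large enough
variance. See Corollaries \ref{Cor_power} and \ref{Cor_Gauss}.

\item $\beta$--addition obeys a central limit theorem in total variation. See Corollary
\ref{Cor_CLT}.
\end{enumerate}

This falls short of the full conjecture, which is equivalent to its case $n=2$ and is not settled
here. Our $\eps$ comes from a compactness argument and depends on $N$, so we say nothing about a
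fixed number of summands as $N\to\infty$. Nor do we treat the discrete version of the problem.

The statements are in Sections \ref{Section_setup} and \ref{Section_cor}, and the proofs occupy
Sections \ref{Section_estimates}--\ref{Section_appendix}.

\subsection{Historic overview}

Bufetov and Gorin \cite{BG} proved a law of large numbers for tensor products of irreducible
representations of classical groups of growing rank. Their method takes as its only input a product
of normalized characters, and its semiclassical limit is the addition of Hermitian matrices.
Characters of $U(N)$ deform to Jack polynomials, and the method survives this deformation
\cite{Huang}. The probabilistic meaning is less robust. Non-negativity of the structure constants
of Jack polynomials is part of a conjecture of Stanley \cite[Conjecture 8.3]{Stanley}, and without
it one only has statements about moments of signed measures.

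The semiclassical limit of the deformed tensor product is \eqref{eq_addition}. It was studied for
$\beta\to\infty$ by Gorin and Marcus \cite{GM} and for $\beta\to0$ by Benaych-Georges, Cuenca and
Gorin \cite{BCG}. Xu \cite{Xu} considered the version for rectangular matrices. All these works
record positivity as an open problem.

For general root systems the question is known as the product formula conjecture, see the recent
survey of R\"osler and Voit \cite{RV}. It has a positive answer for the parameters of symmetric
spaces and for root systems of rank one. It is also known for three continuous series of type $B$
\cite{Ro-cones} and for multiplicity $1$ and any reflection group \cite{BBO}. Further, positivity
is preserved by adding a radially symmetric summand \cite{Ro-radial} or, in type $A$, a summand of
rank one \cite{FR}. These results restrict either the multiplicities or the form of the summands.
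Theorem \ref{Theorem_main} allows arbitrary multiplicities and spectra, and instead requires many
summands.

The principle that high powers acquire positivity is familiar for coefficients of polynomials
\cite{Handelman}. The closest result in spirit that we know is Wei's theorem \cite{Wei} that large
negative powers of a hyperbolic polynomial have positive Riesz kernels. It also comes with a
Gaussian approximation whose relative error is uniformly small. There the inversion is the ordinary
Laplace inversion. In our problem the ordinary inverse Laplace transform is known to be positive
\cite{Ro-pos}, and the difficulty lies in the inversion with respect to Bessel functions.

\subsection{Our methods}

The proof has three parts.

First, we write $B_a$ as the Laplace transform of the time average of a Markov chain on the
reflection group. This representation gives moment bounds and Fourier decay for all exponential
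tilts, with constants independent of both $a$ and the tilt. The quantities
$1+\la\alpha,a\ra\la\alpha,x\ra$ which govern these bounds also appear in the estimates of Graczyk
and Sawyer \cite{GS}.

Second, we move the contour in the inversion formula away from the imaginary subspace, even though
the weight in that formula is not analytic. The idea comes from the Paley--Wiener theory of
spherical functions, cf.\ \cite{Rosenberg}. We need it for contours through an arbitrary wall of
the Weyl chamber and with a uniform error bound. For this we use the first order system satisfied
by the Dunkl kernel, as in \cite{Opdam}, \cite{RdJ}.

Third, we apply the saddle point method of Daniels \cite{Daniels}. The logarithm of the left side
of \eqref{eq_addition} is self-concordant in the sense of \cite{NN}, with a small constant. In the
associated metric each mirror is either at a bounded distance from the saddle point or very far
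from it. The nearby mirrors produce a Gaussian integral which can be evaluated exactly, and the
others produce positive factors.

\section{Setup and results}
\label{Section_setup}

\subsection{Preliminaries}
\label{Section_prelim}

Let $\fa$ be a Euclidean space of dimension $r\ge1$. We extend its scalar product bilinearly to
$\fa_{\mathbb C}$ and write $\alpha(z)=\la\alpha,z\ra$. Let $R$ be an irreducible root system
spanning $\fa$, not necessarily crystallographic, normalized by $|\alpha|^2=2$. Thus the
reflections are $s_\alpha z=z-\alpha(z)\alpha$. We denote by $W$ the reflection group, by $e$ its
identity, by $R_+$ the positive roots and by $\Ch$ the closed dominant chamber. Fix $W$--invariant
multiplicities $k_\alpha>0$ and put
$$
 \gamma=\sum_{\alpha\in R_+}k_\alpha,\qquad
 \omega(y)=\prod_{\alpha\in R_+}|\alpha(y)|^{2k_\alpha},\qquad
 Z=\int_\fa e^{-|y|^2/2}\omega(y)\,dy.
$$
The letters $C$ and $\delta$ denote positive constants which depend only on $(R,k)$ and may change
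from line to line.

The \emph{Dunkl operators} are
$$
 D_\xi f(z)=\partial_\xi f(z)+\sum_{\alpha\in R_+}k_\alpha\,\alpha(\xi)\,
 \frac{f(z)-f(s_\alpha z)}{\alpha(z)},\qquad\xi\in\fa.
$$
The \emph{Dunkl kernel} $E(a,z)$ is the unique entire solution of
$D_\xi E(a,\cdot)=\la a,\xi\ra E(a,\cdot)$ with $E(a,0)=1$, and the Bessel function is
$$
 B_a(z)=\frac1{|W|}\sum_{w\in W}E(a,wz).
$$
Let $\G$ be the space of smooth functions $g$ on $\fa$ all of whose derivatives are
$O(e^{-m|c|})$ for every $m$. It is preserved by the Dunkl operators. For $g\in\G$ set
$$
 \widetilde g(z)=\int_\fa g(c)E(c,z)\omega(c)\,dc.
$$
We use the following standard facts. See \cite{dJ}, \cite{Ro-notes} for (D1)--(D3) and
\cite{dJ-PW} for (D4).
\begin{enumerate}[(D1)]
\item $E$ is entire in both variables. One has $E(a,z)=E(z,a)=E(wa,wz)$ for $w\in W$ and
$E(ta,z)=E(a,tz)$ for $t\in\mathbb C$. For real $a$ one has $\overline{E(a,z)}=E(a,\bar z)$ and
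$|E(a,z)|\le\exp\max_w\la wa,\re z\ra$.

\item The transform of $D_\xi g$ is $-\la\xi,z\ra\widetilde g$, and the transform of
$\la\xi,c\ra g$ is $D_\xi\widetilde g$. Hence $\widetilde g$ is entire and decreases rapidly on
vertical strips. The inversion formula reads
\begin{equation}
\label{eq_inversion}
 g(c)=\frac1{Z^2}\int_\fa\widetilde g(\ii y)E(c,-\ii y)\omega(y)\,dy.
\end{equation}
The map $g\mapsto\widetilde g(\ii\,\cdot)$ extends to a bijection of the Schwartz space, with the
same inverse.

\item The transform of $g_t(c)=Z^{-1}t^{-\gamma-r/2}e^{-|c|^2/(2t)}$ is $e^{t\la z,z\ra/2}$.

\item An entire function $f$ is the transform of a smooth function supported in the ball $|c|\le L$
if and only if $\sup_z(1+|z|)^me^{-L|\re z|}|f(z)|<\infty$ for every $m$.
\end{enumerate}
These definitions and facts also apply to root systems which are reducible or do not span $\fa$.
The kernel is then the product of the kernels of the irreducible components and of the ordinary
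exponential on the orthogonal complement of the roots.

The setting of the introduction is $R=A_{N-1}$ and $k_\alpha=\beta/2$. The Bessel function on
$\mathbb R^N$ is $\exp\bigl(\frac1N\sum a_i\sum z_i\bigr)$ times the Bessel function of the
traceless parts of $a$ and $z$.

\subsection{Main results}

\begin{definition}
A collection $a^1,\dots,a^n\in\Ch$, not all zero, is \emph{$\eps$--balanced} if for every simple
root $\alpha$
$$
 \max_j\alpha(a^j)^2\le\eps\sum_j\alpha(a^j)^2.
$$
\end{definition}

For such a collection we write
$$
 F(z)=\prod_{j=1}^nB_{a^j}(z),\qquad \phi(x)=\ln F(x)\quad(x\in\fa),\qquad
 A=\sum_{j=1}^na^j,\qquad P=\conv(WA).
$$

\begin{lemma}
\label{Lemma_gradient}
The Hessian $\phi''$ is positive definite, and $\nabla\phi$ is a diffeomorphism of $\fa$ onto the
interior of $P$. If $c=\nabla\phi(x)$, then for every root $\alpha$
\begin{equation}
\label{eq_ratio}
 \alpha(c)=\frac{\alpha(x)}2\int_0^1\phi''\bigl((1-t)x+t\,s_\alpha x\bigr)[\alpha,\alpha]\,dt.
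\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{Lemma_chain} below, $F$ is the Laplace transform of a probability measure whose
support has convex hull $\sum_j\conv(Wa^j)=P$. This polytope has non-empty interior, since $A\ne0$
and $R$ is irreducible. The first two claims are therefore standard properties of Laplace
transforms. Finally, $\nabla\phi(x)-\nabla\phi(s_\alpha x)=c-s_\alpha c=\alpha(c)\alpha$, and the
scalar product of this identity with $\alpha$ gives \eqref{eq_ratio}.
\end{proof}

For $c$ in the interior of $P$ let $x$ solve $\nabla\phi(x)=c$, and set
\begin{equation}
\label{eq_saddle}
 \rho_*(c)=\frac{e^{\phi(x)-\la c,x\ra}}{Z\sqrt{\det\phi''(x)}}
 \prod_{\alpha\in R_+}\left(\frac{\alpha(x)}{\alpha(c)}\right)^{k_\alpha}.
\end{equation}
By \eqref{eq_ratio}, this is a continuous and strictly positive function, also on the mirrors.

\begin{theorem}[Positivity and local limit theorem]
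\label{Theorem_main}
For every $\sigma\in(0,1)$ there is $\eps=\eps(R,k,\sigma)>0$ with the following property. For each
$\eps$--balanced collection there is a continuous $W$--invariant function $\rho$, vanishing outside
$P$, such that
\begin{equation}
\label{eq_main}
 \prod_{j=1}^nB_{a^j}(z)=\int_\fa B_c(z)\rho(c)\omega(c)\,dc,\qquad z\in\fa_{\mathbb C},
\end{equation}
and
\begin{equation}
\label{eq_two_sided}
 (1-\sigma)\rho_*(c)\le\rho(c)\le(1+\sigma)\rho_*(c)
\end{equation}
at every interior point $c$ of $P$. In particular, $\rho(c)\omega(c)\,dc$ is a probability measure
with support $P$.
\end{theorem}

Theorem \ref{Theorem_intro} follows by subtracting traces and pushing this measure forward to the
chamber, because in type $A$ the set $P\cap\Ch$ consists of the spectra majorized by $A$. The case
in which all summands are scalar is trivial.

\section{Corollaries and connections}
\label{Section_cor}

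\subsection{Arbitrary summands}

Any collection becomes $\frac1m$--balanced when each of its members is repeated $m$ times. This
gives a weak form of the product formula conjecture.

\begin{corollary}
\label{Cor_power}
There is $m_0=m_0(R,k)$ such that for all $a,b\in\Ch$ and all $m\ge m_0$ one has
$\bigl(B_a(z)B_b(z)\bigr)^m=\int B_c(z)\mu(dc)$ with a probability measure $\mu$.
\end{corollary}

The additional summands can also be replaced by a Gaussian one.

\begin{corollary}
\label{Cor_Gauss}
There is $C_0=C_0(R,k)$ such that for any $a^1,\dots,a^n\in\Ch$ and any $t>C_0\max_j|a^j|^2$ the
function $e^{t\la z,z\ra/2}\prod_jB_{a^j}(z)$, $z\in\ii\fa$, is the transform of a probability
density with respect to $\omega(c)\,dc$.
\end{corollary}
\begin{proof}
Fix $b$ in the interior of $\Ch$, scaled so that $\ln B_b(z)=\la z,z\ra/2+O(|z|^3)$. Append $m$
copies of $\sqrt{t/m}\,b$ to the collection. If $C_0$ and $m$ are large, Theorem
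\ref{Theorem_main} applies. As $m\to\infty$, the new factor $B_b(\ii\sqrt{t/m}\,y)^m$ tends to
$e^{-t|y|^2/2}$. By Proposition \ref{Prop_one}(ii) below it is bounded by
$(1+\delta t|y|^2/m)^{-\delta m}$, which decreases in $m$. By dominated convergence the inverse
transform of the limit is non-negative. The limit is a Schwartz function equal to $1$ at the
origin, so the total mass is $1$.
\end{proof}

\subsection{Central limit theorem}

By invariance, $\nabla\phi(0)=0$ and $\phi''(0)=t\cdot\mathrm{Id}$ for some $t>0$.

\begin{corollary}
\label{Cor_CLT}
Consider a sequence of $\eps$--balanced collections with $\eps\to0$, and let $c$ have the law
$\rho(c)\omega(c)\,dc$. Then the law of $c/\sqrt t$ converges in total variation to
$Z^{-1}e^{-|v|^2/2}\omega(v)\,dv$.
\end{corollary}
\begin{proof}
By Proposition \ref{Prop_many}(i) below, $\phi(u/\sqrt t)\to|u|^2/2$ in $C^2$ on compact sets. For
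fixed $v$ the equation $\nabla\phi(x)=\sqrt t\,v$ therefore has the solution $x=(v+o(1))/\sqrt t$.
Theorem \ref{Theorem_main} gives $t^{\gamma+r/2}\rho(\sqrt t\,v)\to Z^{-1}e^{-|v|^2/2}$ for $v$ off
the mirrors, and Scheff\'e's lemma completes the proof.
\end{proof}

In type $A$ the limit is the traceless Gaussian $\beta$--ensemble. The $\beta$--addition of
$N\times M$ rectangular matrices \cite{Xu} corresponds to type $B_N$ with multiplicities
$\frac\beta2$ and $\frac\beta2(M-N+1)-\frac12$. All our results apply to it when
$\beta(M-N+1)>1$.

\section{Bessel functions, a Markov chain, and estimates}
\label{Section_estimates}

\subsection{The Markov chain}

Let $w_t$, $0<t\le1$, be the Markov chain on $W$ which runs from $t=1$ \emph{down} to $0$ and jumps
from $w$ to $s_\alpha w$ at rate $k_\alpha/t$. In the time $\tau=-\ln t$ it is homogeneous, with
the symmetric generator $Qf(w)=\sum_{\alpha\in R_+}k_\alpha(f(s_\alpha w)-f(w))$. We take $w_1$
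uniformly distributed. Fix $a\in\Ch$ and put
$$
 X=\int_0^1w_ta\,dt,\qquad V_z(w)=\la a-wa,z\ra,\qquad u_w(z)=e^{-\la a,z\ra}E(wa,z).
$$
Define a $W\times W$ matrix by
$$
 M(z)_{vw}=\E\left[\exp\Bigl(-\int_{1/2}^1V_z(w_t)\,dt\Bigr)\mathbf 1_{w_{1/2}=w}\,\Big|\,
 w_1=v\right].
$$

\begin{lemma}
\label{Lemma_chain}
We have $B_a(z)=\E e^{\la X,z\ra}$, and the support of $X$ has convex hull $\conv(Wa)$. Moreover,
$u(z)=M(z)u(z/2)$ and $|u_w(z)|\le u_w(\re z)$.
\end{lemma}
\begin{proof}
The equation defining $E$, taken at the point $tz$ in the direction $z$, says that
$$
 \frac d{dt}u(tz)=-V_z\,u(tz)+\frac1t\,Q\,u(tz).
$$
Hence $\exp\bigl(-\int_t^1V_z(w_s)\,ds\bigr)u_{w_t}(tz)$ is a bounded martingale as $t$ decreases.
At $t=1/2$ this gives $u(z)=M(z)u(z/2)$. Letting $t\to0$ gives
$u_w(z)=\E[e^{\la X-a,z\ra}\mid w_1=w]$, which implies the bound on $u$ and the formula for $B_a$.
Finally, $X\in\conv(Wa)$, and each $wa$ belongs to the support, because the chain can stay at $w$
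for an arbitrarily long time.
\end{proof}

For $x\in\Ch$ we have $V_x\ge0$ and $V_x(e)=0$. Thus all entries of $M(x)$ lie in $[0,1]$, and
$M(x)_{ee}\ge2^{-\gamma}$. The next lemma is the source of all the uniformity in our estimates.

\begin{lemma}
\label{Lemma_Harnack}
For all $a,x\in\Ch$ and $v,w\in W$ we have $M(x)_{vw}\le C\min\{M(x)_{ve},M(x)_{ew}\}$.
\end{lemma}
\begin{proof}
Write $V=V_x$ and use the time $\tau\in[0,\ln2]$. The integral in the definition of $M(x)$ becomes
$\int\lambda(\tau)V\,d\tau$ with $\frac12\le\lambda\le1$, and we use nothing else about $\lambda$.
Since $Q$ is symmetric, replacing $\lambda(\tau)$ by $\lambda(\ln2-\tau)$ transposes the matrix. It
is therefore enough to prove $M_{vw}\le CM_{ve}$.

A \emph{path} is a sequence $v_0,\dots,v_l$ in $W$ whose consecutive terms differ by a reflection.
Its \emph{weight} is $\prod_{i<l}(1+V(v_i))^{-1}$. Let $h(v)$ be the largest weight of a path from
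$v$ to $e$. Erasing loops does not decrease the weight, so the maximum is attained with $l<|W|$.

Consider the event that the chain follows such an optimal path, spends time at most
$\frac{\ln2}{|W|(1+V(v_i))}$ at each $v_i$, $i<l$, and then stays at $e$. It has probability at
least $\delta h(v)$, and on it $\int V\,d\tau\le\ln2$. Thus $M_{ve}\ge\delta h(v)$.

Conversely, every trajectory spends total time at least $\ln2/|W|$ at some state $v'$. Let
$\tau_{v'}$ be the first hitting time of $v'$ for the chain started at $v$. Then
\begin{equation}
\label{eq_upper}
 M_{vw}\le\sum_{v'\in W}e^{-\delta V(v')}\;\E\exp\Bigl(-\frac12\int_0^{\tau_{v'}}V\,d\tau\Bigr).
\end{equation}
Given the sequence of visited states, the holding times are independent exponential variables with
rate $\gamma$. The conditional expectation is then the product of the factors
$\gamma/(\gamma+V/2)\le1$ over all visits before $\tau_{v'}$. Keep only the factors which belong to
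the loop erasure of this sequence. There are fewer than $|W|$ of them, so the expectation in
\eqref{eq_upper} is at most $C$ times the largest weight of a path from $v$ to $v'$.

If a simple reflection $s_\alpha$ shortens an element $w'\in W$ on the left, then
$\alpha(w'a)\le0$ and hence $V(s_\alpha w')\le V(w')$. So $v'$ is joined to $e$ by a path of at
most $|R_+|$ steps along which $V$ does not increase. Therefore
$e^{-\delta V(v')}\le C(1+V(v'))^{-|R_+|}\le Ch(v')$. Concatenating the two paths, we obtain
$M_{vw}\le Ch(v)$.
\end{proof}

\subsection{One Bessel function}

For $a,x\in\Ch$ introduce the seminorm
\begin{equation}
\label{eq_seminorm}
 \|\xi\|=\|\xi\|_{a,x}=\max_{\alpha\in R_+}\frac{\alpha(a)\,|\alpha(\xi)|}{1+\alpha(a)\alpha(x)}.
\end{equation}

\begin{lemma}
\label{Lemma_cap}
For all $b\in\conv(Wa)$ and $\xi\in\fa$ we have $|\la a-b,\xi\ra|\le\|\xi\|\,(C+\la a-b,x\ra)$.
\end{lemma}
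\begin{proof}
Let $\varpi$ be a fundamental weight and let $S=\{\alpha\in R:\alpha(\varpi)>0\}$. Suppose that
$\alpha(\eta)\ge0$ for all $\alpha\in S$. The stabilizer of $\varpi$ permutes $S$, so some element
of this stabilizer moves $\eta$ into $\Ch$. Hence $\la\varpi-w\varpi,\eta\ra\ge0$ for all $w$. By
Farkas' lemma, $\varpi-w\varpi$ is a non-negative combination of the roots in $S$. Expanding $a$ in
fundamental weights and taking convex combinations, we find
$$
 a-b=\sum_{\alpha\in R_+}m_\alpha\alpha,\qquad 0\le m_\alpha\le C\alpha(a).
$$
It remains to sum the inequalities $m_\alpha|\alpha(\xi)|\le\|\xi\|(C+m_\alpha\alpha(x))$.
\end{proof}

Let $\E_x$ denote the expectation with respect to the law of $X$ reweighted by
$e^{\la X,x\ra}/B_a(x)$.

\begin{proposition}
\label{Prop_one}
Let $a,x\in\Ch$, $\xi\in\fa$ and $Y=\la X-\E_xX,\xi\ra$. Then
\begin{enumerate}[\rm(i)]
\item $\E_x|Y|^3\le C\|\xi\|^3$;
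\item $|\E_xe^{\ii Y}|\le(1+\|\xi\|^2)^{-\delta}$;
\item $\delta\|\xi\|^2\le\E_xY^2\le C\|\xi\|^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{Lemma_Harnack} and the identity $u(x/2)=M(x/2)u(x/4)$ give $u_w(x/2)\le Cu_e(x/2)$.
Also, $u_e(x)\ge2^{-\gamma}u_e(x/2)$. Hence
$$
 \E_xe^{\la a-X,x\ra/2}=\frac{\sum_wu_w(x/2)}{\sum_wu_w(x)}\le C.
$$
Since $\la a-X,x\ra\ge0$, this and Lemma \ref{Lemma_cap} prove (i) and the upper bound in (iii).

For (ii) we may assume $\|\xi\|>0$. Let $\alpha$ attain the maximum in \eqref{eq_seminorm} and put
$z=x+\ii\xi$. Call an integer $m\ge1$ \emph{good} if
$$
 1+\alpha(a)\alpha(x)\le2^m\le\alpha(a)|\alpha(\xi)|.
$$
The good integers are consecutive, and there are at least $\log_2\|\xi\|-2$ of them. Write
$M_m=M(2^{-m}x)$ and $M_m'=M(2^{-m}z)$, so that $|M'_m|\le M_m$ entrywise. The trajectories
$e\to s_\alpha\to e$ with exactly two jumps contribute $2^{-\gamma}k_\alpha^2\,J(\zeta)$ to
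$(M'_m)_{ee}$, where
$$
 J(\zeta)=\iint_{1/2<t_2<t_1<1}e^{-\zeta(t_1-t_2)}\,\frac{dt_1\,dt_2}{t_1t_2},\qquad
 \zeta=2^{-m}\alpha(a)\alpha(z).
$$
For good $m$ we have $0\le\re\zeta\le1$ and $|\im\zeta|\ge1$. On this set
$J(\re\zeta)-|J(\zeta)|$ is positive and continuous, and it stays away from zero at infinity by
the Riemann--Lebesgue lemma. Thus $|(M'_m)_{ee}|\le(M_m)_{ee}-\delta$, and so
$$
 \bigl|(M'_{m-1}M'_mM'_{m+1})_{vw}\bigr|\le(M_{m-1}M_mM_{m+1})_{vw}
 -\delta\,(M_{m-1})_{ve}(M_{m+1})_{ew}.
$$
By Lemma \ref{Lemma_Harnack}, $(M_{m-1}M_mM_{m+1})_{vw}\le C(M_{m-1})_{ve}(M_{m+1})_{ew}$.
Therefore, entrywise,
$$
 |M'_{m-1}M'_mM'_{m+1}|\le(1-\delta)\,M_{m-1}M_mM_{m+1}.
$$
Apply this for every third good $m$ in the product $u(z)=M'_0\cdots M'_l\,u(2^{-l-1}z)$ with large
$l$. We obtain
\begin{equation}
\label{eq_decay}
 |\E_xe^{\ii Y}|=\frac{|\sum_wu_w(z)|}{\sum_wu_w(x)}\le C\|\xi\|^{-\delta}.
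\end{equation}

Now normalize $\|\xi\|=1$ and let $\chi(s)=\E_xe^{\ii sY}$. By \eqref{eq_decay} there is
$S=S(R,k)\ge1$ such that $|\chi(s)|\le\frac12|s|^{-\delta/2}$ for $|s|\ge S$. For $0<|s|<S$ take
$m=\lceil S/|s|\rceil$. The function $|\chi|^2$ is a characteristic function, and
$1-\cos(m\theta)\le m^2(1-\cos\theta)$. Hence
$$
 \tfrac34\le1-|\chi(ms)|^2\le m^2\bigl(1-|\chi(s)|^2\bigr),
$$
that is, $|\chi(s)|^2\le1-\delta s^2$. The two bounds on $\chi$ give (ii). Expanding (ii) at $s=0$
gives the lower bound in (iii).
\end{proof}

\subsection{Balanced products}

For $x\in\fa$ define a Euclidean norm by $|\xi|_x^2=\phi''(x)[\xi,\xi]$.

\begin{proposition}
\label{Prop_many}
For an $\eps$--balanced collection and all $x,y,\xi,\eta\in\fa$, $\xi\ne0$, the following hold.
\begin{enumerate}[\rm(i)]
\item If $\sqrt\eps\,|\eta|_x\le\delta$, then
$\bigl|\ln\bigl(|\xi|_{x+\eta}/|\xi|_x\bigr)\bigr|\le C\sqrt\eps\,|\eta|_x$.
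\item $|F(x+\ii y)|\le F(x)\,(1+\eps|y|_x^2)^{-\delta/\eps}$.
\item $\displaystyle\Bigl|\frac{F(x+\ii y)}{F(x)}e^{-\ii\la\nabla\phi(x),y\ra}-e^{-|y|_x^2/2}\Bigr|
\le C\sqrt\eps\,|y|_x^3$.
\end{enumerate}
\end{proposition}
\begin{proof}
By invariance we may take $x\in\Ch$. Write $\|\cdot\|_j=\|\cdot\|_{a^j,x}$. By Proposition
\ref{Prop_one}(iii), $|\xi|_x^2$ is comparable to $\sum_j\|\xi\|_j^2$. We claim that
\begin{equation}
\label{eq_negligible}
 \max_j\|\xi\|_j^2\le C\eps\,|\xi|_x^2.
\end{equation}
Fix $\alpha\in R_+$ and put $s_j=\alpha(a^j)$. Since $\alpha$ is a non-negative combination of the
$r$ simple roots, $\max_js_j^2\le r^2\eps\sum_js_j^2$. The function $f(s)=s/(1+s\alpha(x))$
increases, while $f(s)/s$ does not increase. So the same inequality holds for the numbers $f(s_j)$.
Multiplying it by $\alpha(\xi)^2$ and taking the maximum over $\alpha$ proves
\eqref{eq_negligible}.

Third derivatives of $\phi$ are sums of third central moments. Proposition \ref{Prop_one}(i),
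H\"older's inequality and \eqref{eq_negligible} give
$$
 |\phi'''(x)[\xi,\xi,\eta]|\le C\sum_j\|\xi\|_j^2\|\eta\|_j\le C\sqrt\eps\,|\xi|_x^2|\eta|_x,
$$
and the resulting bound holds at every $x\in\fa$. With $\xi=\eta$ it shows that the derivative of
$t\mapsto|\eta|_{x+t\eta}^{-1}$ is at most $C\sqrt\eps$ in absolute value. Under the assumption of
(i) we get $|\eta|_{x+t\eta}\le2|\eta|_x$ for $0\le t\le1$. Integrating
$\frac d{dt}\ln|\xi|_{x+t\eta}$ now gives (i).

The function $\ln(1+s)/s$ decreases. Taking $C\ge1$ in \eqref{eq_negligible}, we find
$$
 \sum_j\ln(1+\|y\|_j^2)\ge\frac{\ln(1+C\eps|y|_x^2)}{C\eps|y|_x^2}\sum_j\|y\|_j^2
 \ge\frac\delta\eps\ln(1+\eps|y|_x^2),
$$
and (ii) follows from Proposition \ref{Prop_one}(ii). For (iii), the centered characteristic
function of the $j$th summand differs from the Gaussian one with the same covariance by at most
$C\|y\|_j^3$. All factors have modulus at most $1$, so the two products differ by at most
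$C\sum_j\|y\|_j^3\le C\sqrt\eps\,|y|_x^3$.
\end{proof}

\section{Inversion on a shifted contour}
\label{Section_contour}

Fix $p\in\Ch$. Let $R_p$ be the set of roots vanishing at $p$. Its reflection group $W_p$ is the
stabilizer of $p$. We write $E^p$, $B^p$, $\omega_p$, $Z_p$, $\gamma_p$ for the objects of Section
\ref{Section_prelim} attached to $R_p$ in the whole space $\fa$. Set
$$
 \fn=R_+\setminus R_p,\qquad \pi(z)=\prod_{\alpha\in\fn}\alpha(z)^{k_\alpha},\qquad
 \Lambda(c,p)=\min_{w\notin W_p}\re\la c,p-wp\ra.
$$
Here the powers are principal branches, and $\Lambda=\infty$ if $p=0$. Taking $w=s_\alpha$ shows
that $\Lambda(c,p)>0$ implies $\re\alpha(c)>0$ for all $\alpha\in\fn$.

\begin{proposition}
\label{Prop_contour}
There is $\Lambda_0=\Lambda_0(R,k)$ with the following property. If $c\in\fa$ and
$\Lambda(c,p)>\Lambda_0$, then there is a continuous function $\psi$ on $\fa$ such that
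\begin{equation}
\label{eq_psi}
 \sup_{y\in\fa}\bigl|\psi(y)-B^p_c(-\ii y)\bigr|\le\frac C{\Lambda(c,p)},
\end{equation}
and every $W$--invariant $g\in\G$ satisfies
\begin{equation}
\label{eq_contour}
 g(c)=\frac{e^{-\la c,p\ra}}{Z\,Z_p\,\pi(c)}
 \int_\fa\widetilde g(p+\ii y)\,\psi(y)\,\pi(p+\ii y)\,\omega_p(y)\,dy.
\end{equation}
\end{proposition}

For $p=0$ this is \eqref{eq_inversion}. The rest of the section proves the proposition for
$p\ne0$.

\subsection{Two systems of differential equations}

For $\xi,\eta\in\fa$ define operators on $\mathbb C^W$--valued functions $\Phi(c,z)$ by
\begin{align*}
 (\nabla_\xi\Phi)_w&=\partial^z_\xi\Phi_w+\la c,w\xi\ra\Phi_w
 -\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(\xi)}{\alpha(z)}
 \bigl(\Phi_{ws_\alpha}-\mathbf 1_{\alpha\in R_p}\Phi_w\bigr),\\
 (\nabla'_\eta\Phi)_w&=\partial^c_\eta\Phi_w+\la\eta,wz\ra\Phi_w
 -\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(\eta)}{\alpha(c)}
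 \bigl(\Phi_{s_\alpha w}-\mathbf 1_{\alpha\in R_p}\Phi_w\bigr).
\end{align*}
The operators $\nabla_\xi$ commute with each other. Indeed, up to conjugation by $\pi(z)$ they form
the flat Knizhnik--Zamolodchikov connection attached to the Dunkl operators, see \cite{Opdam}. They
also commute with the $\nabla'_\eta$. In this commutator the two terms $\pm\la\eta,w\xi\ra\Phi_w$
cancel, and what remains is
$$
 \sum_{\alpha\in R_+}k_\alpha\,\alpha(\xi)\la\eta,w\alpha\ra\Phi_{ws_\alpha}
 -\sum_{\alpha'\in R_+}k_{\alpha'}\,\alpha'(\eta)\,\alpha'(w\xi)\,\Phi_{s_{\alpha'}w}.
$$
This vanishes by the substitution $\alpha'=\pm w\alpha$.

Let $\Phi^p(c,z)$ have the components $E^p(c,-wz)$ for $w\in W_p$ and zero components otherwise. By
the definition of $E^p$ and (D1), it is annihilated by the operators obtained from $\nabla_\xi$ and
$\nabla'_\eta$ by deleting the terms with $\alpha\in\fn$. Also,
$\Phi^p(c,z+Tp)=e^{-T\la c,p\ra}\Phi^p(c,z)$.

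\begin{lemma}
\label{Lemma_Phi}
Let $\Lambda_0=16\gamma^2+4\gamma$. On the set of complex $(c,z)$ with $\Lambda(c,p)>\Lambda_0$ and
$\re\alpha(z)>\alpha(p)/2$ for all $\alpha\in\fn$, there is a holomorphic function $\Phi$ such that
$\nabla_\xi\Phi=\nabla'_\eta\Phi=0$ for all $\xi,\eta$ and
\begin{equation}
\label{eq_Phi}
 |\Phi-\Phi^p|\le C\,|\Phi^p|/\Lambda(c,p).
\end{equation}
\end{lemma}
\begin{proof}
For $v(T)=e^{T\la c,p\ra}\Phi(c,z+Tp)$ the equation $\nabla_p\Phi=0$ reads
\begin{equation}
\label{eq_ray}
 v_w'=\la c,p-wp\ra v_w+\sum_{\alpha\in\fn}\frac{k_\alpha\,\alpha(p)}{\alpha(z)+T\alpha(p)}\,
 v_{ws_\alpha},\qquad T\ge0.
\end{equation}
Split $v=v^0+v^1$ into the components with $w\in W_p$ and with $w\notin W_p$. If $w\in W_p$ and
$\alpha\in\fn$, then $ws_\alpha\notin W_p$. Thus \eqref{eq_ray} has the form considered in Lemma
\ref{Lemma_ODE} of the Appendix, with $b=2\gamma$. Let $v(T;c,z)$ be the bounded solution with
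$v^0\to\Phi^p(c,z)$, and \emph{define} $\Phi(c,z)=v(0;c,z)$. This function is holomorphic and
satisfies \eqref{eq_Phi}. By uniqueness, $v(T;c,z)=e^{T\la c,p\ra}\Phi(c,z+Tp)$, so
$\nabla_p\Phi=0$. Moreover, $v(T;c,z)=\Phi^p(c,z)+O(1/T)$ locally uniformly. By Cauchy's estimates
the same is true of the derivatives in $c$ and $z$.

Take $c$ and $z$ off the mirrors of $R_p$. By the commutation relations, both
$$
 e^{T\la c,p\ra}(\nabla_\xi\Phi)(c,z+Tp)\quad\text{and}\quad
 e^{T\la c,p\ra}(\nabla'_\eta\Phi)(c,z+Tp)
$$
solve \eqref{eq_ray}. Express them through $v(T;c,z)$ and let $T\to\infty$. In the first one the
terms with $\alpha\in\fn$ are $O(1/T)$, and the sum of the others tends to zero by the equations
for $\Phi^p$. The second one has components
$$
 (\nabla'_\eta v)_w+T\la\eta,wp-p\ra v_w.
$$
Here the last term vanishes for $w\in W_p$ and is bounded for $w\notin W_p$. For $w\in W_p$ and
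$\alpha\in\fn$ we have $v_{s_\alpha w}\to0$, so the components with $w\in W_p$ tend to zero, again
by the equations for $\Phi^p$. By the uniqueness in Lemma \ref{Lemma_ODE}, both solutions vanish
identically.
\end{proof}

\subsection{Proof of Proposition \ref{Prop_contour}}

Let $c$ be real, $z=p+\ii y$ and $m(y)=\pi(z)\omega_p(y)$. For an entire function $f$ which
decreases rapidly on vertical strips, put $f_w(z)=f(wz)$ and
$$
 \ell_c(f)=\int_\fa\sum_{w\in W}f_w(z)\,\Phi_w(c,z)\,m(y)\,dy.
$$
By \eqref{eq_Phi}, (D1) and Cauchy's estimates, $\Phi$ and its $z$--derivatives are bounded on the
contour.

\smallskip
\noindent\emph{Step 1: $\ell_c(\widetilde g)$ is proportional to $g(c)$.}
On the contour we read $\partial_\xi$ as $-\ii\partial^y_\xi$. Fix $\eta$ and $w$, and put
$\xi=w^{-1}\eta$ and $q_\alpha=k_\alpha\alpha(\xi)/\alpha(z)$. With all sums over $R_+$ we have
\begin{align*}
 \partial_\xi f_w&=(D_\eta f)_w-\sum q_\alpha(f_w-f_{ws_\alpha}),\\
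 \partial_\xi\Phi_w&=-\la c,\eta\ra\Phi_w
   +\sum q_\alpha(\Phi_{ws_\alpha}-\mathbf 1_{\alpha\in R_p}\Phi_w),\\
 \partial_\xi m&=m\sum q_\alpha(1+\mathbf 1_{\alpha\in R_p}).
\end{align*}
Therefore
$$
 \partial_\xi(f_w\Phi_wm)=\bigl(D_\eta f-\la c,\eta\ra f\bigr)_w\Phi_w\,m
 +m\sum q_\alpha\bigl(f_{ws_\alpha}\Phi_w+f_w\Phi_{ws_\alpha}\bigr).
$$
Under $w\mapsto ws_\alpha$ the number $q_\alpha$ changes sign, so the last terms cancel in the sum
over $w$. Since $k_\alpha>0$, the function $f_w\Phi_wm$ belongs to the Sobolev space
$W^{1,1}(\fa)$, and its derivatives integrate to zero. We conclude that
$\ell_c(D_\eta f)=\la c,\eta\ra\ell_c(f)$.

By (D2), the functional $g\mapsto\ell_c(\widetilde g)$ on $\G$ vanishes on all functions
$\la\eta,\cdot-c\ra g$. By Taylor's formula and a partition of unity, these span the space of
functions in $\G$ which vanish at $c$. Hence there is a number $\kappa(c)$ with
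\begin{equation}
\label{eq_kappa}
 \ell_c(\widetilde g)=\kappa(c)g(c),\qquad g\in\G.
\end{equation}

\smallskip
\noindent\emph{Step 2: dependence on $c$.}
Summing the components of $\nabla'_\eta\Phi=0$ gives
$$
 \partial^c_\eta\sum_w\Phi_w=-\sum_w\la\eta,wz\ra\Phi_w
 +\bigl(\partial_\eta\ln\pi(c)\bigr)\sum_w\Phi_w.
$$
The right side is $O(1+|y|)$, locally uniformly in $c$. So we may differentiate \eqref{eq_kappa}
under the integral sign for the invariant function $g=g_1$ of (D3). Using (D2) and \eqref{eq_kappa}
once more, we get
$$
 \partial_\eta(\kappa g)=\kappa\,D_\eta g+\kappa g\,\partial_\eta\ln\pi.
$$
Since $D_\eta g=\partial_\eta g$ and $g>0$, it follows that $\kappa(c)=\kappa_0\pi(c)$ on the convex
set $\{c\in\fa:\Lambda(c,p)>\Lambda_0\}$, with $\kappa_0$ independent of $c$.

\smallskip
\noindent\emph{Step 3: the constant.}
Set $\psi(y)=e^{\la c,p\ra}|W_p|^{-1}\sum_w\Phi_w(c,p+\ii y)$. Then \eqref{eq_psi} follows from
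\eqref{eq_Phi} and the bound $|E^p(c,-\ii y)|\le1$. Now take $g=g_t$ and $c=tp$ in
\eqref{eq_kappa}, and let $t\to\infty$. Then $\Lambda(c,p)\to\infty$ and
$B_c^p(-\ii y)=e^{-\ii t\la p,y\ra}$. The left side of \eqref{eq_kappa} is
$$
 |W_p|\,e^{-t|p|^2/2}\int_\fa e^{-t|y|^2/2}\bigl(1+O(1/t)\bigr)m(y)\,dy
 \sim|W_p|\,Z_p\,\pi(p)\,t^{-\gamma_p-r/2}e^{-t|p|^2/2}.
$$
The right side is $\kappa_0Z^{-1}\pi(p)\,t^{-\gamma_p-r/2}e^{-t|p|^2/2}$. Thus
$\kappa_0=|W_p|ZZ_p$, and for invariant $g$ formula \eqref{eq_kappa} becomes \eqref{eq_contour}.
\qed

\section{Proof of Theorem \ref{Theorem_main}}
\label{Section_proof}

\subsection{The density and its support}

Take $\eps$ so small that the bound of Proposition \ref{Prop_many}(ii) is integrable against
$(1+|y|)^{2\gamma}dy$. Then
$$
 \rho(c)=\frac1{Z^2}\int_\fa F(\ii y)E(c,-\ii y)\omega(y)\,dy
$$
is a real, continuous and $W$--invariant function.

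Choose a smooth invariant function $\chi\ge0$, supported in the unit ball, with
$\int\chi\omega=1$. By (D4), for $0<s\le1$ the function $F(z)\widetilde\chi(sz)$ is the transform
of a smooth invariant function $\rho_s$, and the supports of all $\rho_s$ lie in one ball. We have
$|\widetilde\chi(sz)|\le e^{s|\re z|}$, and $\widetilde\chi(sz)\to1$ as $s\to0$. By
\eqref{eq_inversion}, $\rho_s\to\rho$ uniformly. Hence $\rho$ has compact support and satisfies
\eqref{eq_main}. By dominated convergence, \eqref{eq_contour} also holds with $g=\rho$ and
$\widetilde g=F$.

Let $c\notin P$ be an interior point of $\Ch$. There is an interior point $p$ of $\Ch$ with
$\la c,p\ra>\la A,p\ra$. Apply Proposition \ref{Prop_contour} to $\rho_s$ at the point $Tp$ with
large $T$. By (D1) and (D4),
$$
 \rho_s(c)=O\bigl(T^\gamma e^{-T(\la c-A,p\ra-s|p|)}\bigr),\qquad T\to\infty.
$$
Thus $\rho_s(c)=0$ for small $s$. By continuity and invariance, $\rho$ vanishes outside $P$.

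It remains to prove \eqref{eq_two_sided}, and again it is enough to treat interior points of
$\Ch$. So consider any sequence of $\eps$--balanced collections with $\eps\to0$, together with
points $c$ in the interior of $P\cap\Ch$. We must show that $\rho(c)/\rho_*(c)\to1$ along a
subsequence. The index of the sequence is omitted, and all limits below refer to it. Let
$\nabla\phi(x)=c$. By \eqref{eq_ratio}, $x$ is an interior point of $\Ch$.

\subsection{Choice of the contour}

For two sequences of points write $x'\approx x''$ if $|x''-x'|_{x'}$ is bounded. In this case
Proposition \ref{Prop_many}(i) gives
\begin{equation}
\label{eq_close}
 |\xi|_{x''}=(1+o(1))\,|\xi|_{x'}\quad\text{uniformly in }\xi.
\end{equation}
Hence $\approx$ is an equivalence relation with convex classes. Since $\phi$ is invariant,
$x'\approx x''$ implies $wx'\approx wx''$.

Pass to a subsequence on which, for every $w$, the quantity $|wx-x|_x$ either is bounded or tends
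to infinity. Then $W_0=\{w:wx\approx x\}$ is a subgroup of $W$. Put
$$
 p=\frac1{|W_0|}\sum_{w\in W_0}wx,
$$
so that $p\approx x$. If, along some further subsequence, $w$ fixes a point $x'\approx x$, then
$wx\approx wx'=x'\approx x$, and so $w\in W_0$. This has two consequences. First, the stabilizer of
$p$ is eventually equal to $W_0$. Second, if $s_\alpha\notin W_0$, then the distance from $p$ to
the mirror of $\alpha$ in the norm $|\cdot|_p$ tends to infinity. Equivalently,
\begin{equation}
\label{eq_far}
 |\alpha(\xi)|\le o(1)\,|\alpha(p)|\,|\xi|_p\quad\text{uniformly in }\xi.
\end{equation}
With $\xi=x-p$ this gives $\alpha(p)=(1+o(1))\alpha(x)$. All other roots vanish at $p$. Therefore
eventually $p\in\Ch$ and $W_p=W_0$, and $\pi(p)\sim\pi(x)$.

Consider the convex function $H(x')=\phi(x')-\phi(x)-\la c,x'-x\ra$. By Proposition
\ref{Prop_many}(i), $H(x')=\frac12|x'-x|_x^2+o(1)$ uniformly on each ball $|x'-x|_x\le L$. By
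convexity, $H(x')\to\infty$ whenever $|x'-x|_x\to\infty$. For $w\notin W_0$ this applies to
$x'=wp\approx wx$. Since $\phi(wp)=\phi(p)$, we get $\la c,p-wp\ra=H(wp)-H(p)\to\infty$. Thus
$$
 \Lambda(c,p)\to\infty.
$$

\subsection{The Gaussian integral}

Let $\Sigma=\phi''(p)$ and $c_0=\nabla\phi(p)$. The vector $c_0$ is fixed by $W_p$, and $\Sigma$
commutes with $W_p$. Hence $\Sigma\alpha=t_\alpha\alpha$ for $\alpha\in R_p$, where $t_\alpha$ is
constant on each irreducible component of $R_p$. The segment from $x$ to $s_\alpha x$ stays at a
bounded distance from $p$, so \eqref{eq_ratio} and \eqref{eq_close} give
\begin{equation}
\label{eq_t}
 t_\alpha\sim\alpha(c)/\alpha(x),\qquad\alpha\in R_p.
\end{equation}
Put $v=\Sigma^{-1/2}(c-c_0)$. By \eqref{eq_close}, $v=\Sigma^{1/2}(x-p)+o(1)$. Thus $v$ is bounded,
and
\begin{equation}
\label{eq_exponent}
 \phi(p)-\la c,p\ra=\phi(x)-\la c,x\ra+H(p),\qquad H(p)=\tfrac12|v|^2+o(1).
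\end{equation}

Substitute $y=\Sigma^{-1/2}u$ in \eqref{eq_contour}. The product form of $E^p$ and (D1) show that
$$
 B^p_c(-\ii y)=e^{-\ii\la c_0,y\ra}B^p_v(-\ii u),\qquad
 \omega_p(y)=\omega_p(u)\prod_{\alpha\in R_p\cap R_+}t_\alpha^{-k_\alpha}.
$$
Therefore
\begin{equation}
\label{eq_final}
 \rho(c)=\frac{e^{\phi(p)-\la c,p\ra}}{Z\sqrt{\det\Sigma}}\cdot\frac{\pi(p)}{\pi(c)}
 \prod_{\alpha\in R_p\cap R_+}t_\alpha^{-k_\alpha}\cdot\frac I{Z_p},
\end{equation}
where, by \eqref{eq_psi},
$$
 I=\int_\fa\frac{F(p+\ii y)}{F(p)}e^{-\ii\la c_0,y\ra}\,\bigl(B^p_v(-\ii u)+o(1)\bigr)\,
 \frac{\pi(p+\ii y)}{\pi(p)}\,\omega_p(u)\,du
$$
and the $o(1)$ is uniform in $u$.

Note that $|y|_p=|u|$. By Proposition \ref{Prop_many}(iii),
$F(p+\ii y)e^{-\ii\la c_0,y\ra}/F(p)$ tends to $e^{-|u|^2/2}$. By Proposition \ref{Prop_many}(ii)
it is bounded by $(1+\eps|u|^2)^{-\delta/\eps}$, and this bound decreases as $\eps$ decreases. By
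\eqref{eq_far}, the ratio $\pi(p+\ii y)/\pi(p)$ tends to $1$ and is eventually bounded by
$(1+|u|)^\gamma$. Also, $|B_v^p(-\ii u)|\le1$. Dominated convergence and (D3) for the root system
$R_p$ yield
$$
 I=\int_\fa e^{-|u|^2/2}B^p_v(-\ii u)\,\omega_p(u)\,du+o(1)=Z_p\,e^{-|v|^2/2}+o(1).
$$
Since $v$ is bounded, $I\sim Z_pe^{-|v|^2/2}$. We insert this into \eqref{eq_final}, together with
\eqref{eq_t}, \eqref{eq_exponent}, $\pi(p)\sim\pi(x)$ and $\det\Sigma\sim\det\phi''(x)$. The result
is $\rho(c)\sim\rho_*(c)$, which proves \eqref{eq_two_sided}. Finally, \eqref{eq_main} at $z=0$
shows that the total mass is $1$. \qed

\section{Appendix: Bounded solutions of a linear system}
\label{Section_appendix}

The following is a quantitative form of the classical Levinson argument.

\begin{lemma}
\label{Lemma_ODE}
Split $\mathbb C^d=\mathcal V^0\oplus\mathcal V^1$ into coordinate subspaces. Let $G$ be a diagonal
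matrix which vanishes on $\mathcal V^0$ and whose eigenvalues on $\mathcal V^1$ have real parts at
least $\Lambda$. Let $K(T)$, $T\ge0$, be a continuous matrix function with operator norm at most
$b/(1+T)$ and with $K(T)\mathcal V^0\subset\mathcal V^1$. Suppose that $b>0$ and
$\Lambda\ge4b^2+2b$. Then for each $v_\infty\in\mathcal V^0$ the equation $v'=(G+K)v$ has exactly
one bounded solution on $[0,\infty)$ whose component $v^0$ tends to $v_\infty$. It satisfies
$$
 |v(T)-v_\infty|\le\frac{C_b\,|v_\infty|}{\Lambda(1+T)},
$$
where $C_b$ depends only on $b$. If the data depend holomorphically on parameters, then so does
$v(T)$.
\end{lemma}
\begin{proof}
All non-zero solutions of $v'=Gv$ in $\mathcal V^1$ grow exponentially. Hence a bounded solution
with the required limit must satisfy
\begin{equation}
\label{eq_integral}
 v^1(T)=-\int_T^\infty e^{-(S-T)G}\bigl(Kv\bigr)^1(S)\,dS,\qquad
 v^0(T)=v_\infty-\int_T^\infty\bigl(Kv^1\bigr)^0(S)\,dS.
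\end{equation}
The first integral is at most $\frac{b}{\Lambda(1+T)}\sup|v|$. Thus every such solution has finite
norm
$$
 \|v\|_*=\sup_{T\ge0}\max\bigl\{|v^0(T)|,\;2b(1+T)|v^1(T)|\bigr\}.
$$
Conversely, a solution of \eqref{eq_integral} with finite norm solves our problem. In this norm the
first integral operator has norm at most $(2b^2+b)/\Lambda\le\frac12$, and the second has norm at
most $\frac12$. So \eqref{eq_integral} has a unique solution, and $\|v\|_*\le2|v_\infty|$. It is
given by a Neumann series, which shows the holomorphic dependence on parameters. The stated bound
for $v^1$ follows from the first equation in \eqref{eq_integral}, and then the bound for
$v^0-v_\infty$ follows from the second.
\end{proof}

\end{document}
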